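\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}

\begin{document}

\title{On minimal cuts and homology torsion in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kar, Kropholler and Nikolov proved that torsion in homology grows subexponentially along Farber chains in amenable groups. We give a short proof of their theorem, in its full generality, which uses no tilings and no measure theory. A smallest set of simplices meeting every non-bounding cycle cannot have more members in an embedded region than there are simplices on the boundary of that region. Summing this inequality over the translates of one F{\o}lner set gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

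Throughout, $\tilde X$ is a simplicial complex with a free simplicial left action of a group $G$, and the quotient $X=G\backslash\tilde X$ is compact. A subgroup $H$ of finite index in $G$ gives a finite complex $Y=H\backslash\tilde X$ and a covering map $p\colon\tilde X\to Y$. The simplices of $Y$ are the $H$-orbits of simplices of $\tilde X$. Since the action is free, every simplex has trivial stabilizer, and we orient the simplices $G$-invariantly. We write $C_n(Y)$ for the group of integral $n$-chains, $\delta$ for the boundary map, and $T_n(Y)$ for the order of the torsion subgroup of $H_n(Y,\Z)$.

A descending chain $(H_i)$ of subgroups of finite index is a \emph{Farber chain} if each $g\neq1$ in $G$ fixes a vanishing proportion of the cosets:
\[ \lim_{i\to\infty}\frac{|\{x\in H_i\backslash G \mid xg=x\}|}{[G:H_i]}=0. \]
Left cosets give the same condition, and it holds for every normal chain with trivial intersection. Our purpose is to give a simple proof of the following result.

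\begin{theorem}[Kar, Kropholler and Nikolov \cite{KKN}]\label{main}
Suppose that $G$ is amenable, that $n\geq1$ and that $H_n(\tilde X,\Z)=0$. For every Farber chain $(H_i)$ in $G$, the complexes $Y_i=H_i\backslash\tilde X$ satisfy
\[ \lim_{i\to\infty}\frac{\log T_n(Y_i)}{[G:H_i]}=0. \]
\end{theorem}

In \cite{KKN} the complex $\tilde X$ is also assumed to be simply connected. We shall not need this, nor shall we use that the subgroups $H_i$ are nested.

A group of type $F_{n+1}$ is the fundamental group of a finite simplicial complex whose universal cover is $n$-connected. With this cover as $\tilde X$ we have $H_n(Y_i,\Z)\cong H_n(H_i,\Z)$, and so, as in \cite{KKN}, we obtain

\begin{corollary}\label{cor}
Along any Farber chain $(H_i)$ in an amenable group $G$ of type $F_{n+1}$, the order of the torsion subgroup of $H_n(H_i,\Z)$ is subexponential in $[G:H_i]$.
\end{corollary}

Earlier results of this kind, for normal chains, are due to L\"uck \cite{Lueck} when $G$ has an infinite elementary amenable normal subgroup, and to Sauer \cite{Sauer} when $X$ is an aspherical manifold. More recently Li, L\"oh, Moraschini, Sauer and Uschold have recovered the vanishing of torsion growth along normal chains in amenable groups within two general theories, one of algebraic rebuildings \cite{rebuild} and one of measured embeddings \cite{embed}.

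The main step in \cite{KKN} is to find F{\o}lner sets which are transversals for the subgroups $H_i$. It combines Weiss's theorem on monotiles \cite{Weiss} (see \cite{AJN} for a second proof), the Rokhlin lemma of Ornstein and Weiss \cite{OW} on the space $\varprojlim G/H_i$, and an approximation of measurable sets by finite unions of cosets. A related way to decompose the covers is provided by the hyperfiniteness of their Schreier graphs, see Elek \cite{Elek} and Kaiser \cite{Kaiser}.

Our proof does without any such decomposition. We take a smallest set of $n$-simplices which meets every non-bounding $n$-cycle of $Y_i$, and deduce from its minimality that it is small. The only fact about amenability that we use is F{\o}lner's criterion \cite{Folner}: if $G$ is amenable, $E\subset G$ is finite and $\epsilon>0$, then there is a non-empty finite set $F\subset G$ with
\begin{equation}\label{folner}
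\sum_{e\in E}|Fe\,\triangle\,F|\leq\epsilon|F|.
\end{equation}

Theorem \ref{main} is proved in Section \ref{prf}. The torsion bound in Lemma \ref{tor} follows \cite[Section 2]{KKN} and rests on a form of Gabber's determinant estimate, see \cite{Soule}; we include its proof. The idea of lifting cycles from an embedded region to $\tilde X$ also comes from \cite{KKN}. The new step is Lemma \ref{exchange}, which together with a double count replaces all the tiling theory. It is modelled on the cut-and-paste comparison familiar from the theory of minimal surfaces.

\section{Proof of Theorem \ref{main}}\label{prf}

Assume the hypotheses of Theorem \ref{main}, fix a subgroup $H$ of finite index in $G$ and put $Y=H\backslash\tilde X$. A chain \emph{avoids} a set of simplices if its coefficient on each of them is zero. We call a set $S$ of $n$-simplices of $Y$ a \emph{cut} if every integral $n$-cycle which avoids $S$ is a boundary. Cuts exist, since the set of all $n$-simplices is one.

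\begin{lemma}\label{tor}
If $S$ is a cut then $T_n(Y)\leq(n+2)^{|S|}$.
\end{lemma}

\begin{proof}
Let $\pi\colon C_n(Y)\to\Z^S$ be the coordinate projection and let $L$ be the image under $\pi$ of the group of boundaries. If a cycle $z$ and a boundary $b$ satisfy $\pi(z)=\pi(b)$, then $z-b$ avoids $S$, so $z$ is a boundary. Hence $H_n(Y,\Z)$ embeds in $\Z^S/L$, whose torsion subgroup is $(\Z^S\cap\Q L)/L$.

Let $r\leq|S|$ be the rank of $L$, and choose a projection $\rho$ onto $r$ of the coordinates which is injective on $\Q L$. Then $(\Z^S\cap\Q L)/L$ embeds in $\Z^r/\rho(L)$. The group $\rho(L)$ is generated by the projections of the boundaries of $(n+1)$-simplices, which have $l_1$-norm at most $n+2$. Choosing linearly independent vectors $v_1,\dots,v_r$ among these generators, we get
\[ T_n(Y)\leq[\Z^r:\rho(L)]\leq|\det(v_1,\dots,v_r)|\leq\prod_{j=1}^r\|v_j\|_1\leq(n+2)^{|S|}. \qedhere \]
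\end{proof}

\subsection*{Cuts of minimal size}
Let $A$ be a finite set of vertices of $\tilde X$. We write $N(A)$ for the set of $n$-simplices with a vertex in $A$, and $\partial A$ for the set of $n$-simplices with both a vertex in $A$ and a vertex outside $A$.

\begin{lemma}\label{exchange}
Let $S$ be a cut of the smallest possible size. If $p$ is injective on $A$, then $|S\cap p(N(A))|\leq|\partial A|$.
\end{lemma}

\begin{proof}
By the minimality of $|S|$ it is enough to show that
\[ S'=\bigl(S\setminus p(N(A))\bigr)\cup p(\partial A) \]
is a cut. Let $z$ be an $n$-cycle which avoids $S'$. Write $z=z_1+z_2$, where $z_1$ is supported on $p(N(A))$ and $z_2$ avoids $p(N(A))$. Let $K$ be the subcomplex of $\tilde X$ formed by the simplices with all their vertices in $A$. Since $z$ avoids $p(\partial A)$, we have $z_1=p(\tilde z)$ for some $n$-chain $\tilde z$ of $K$.

The simplices of $z_1$ have all their vertices in $p(A)$. Those of $z_2$ have none there, because an $n$-simplex with a vertex in $p(A)$ has a lift in $N(A)$. As $n\geq1$, it follows that $\delta z_1$ and $\delta z_2$ have disjoint supports. Their sum is zero, so $z_1$ and $z_2$ are both cycles.

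The cycle $z_2$ avoids $S$, so it is a boundary. To treat $z_1$, note that $p$ is injective on the simplices of $K$. Indeed, if $\tau$ and $h\tau$ lie in $K$ with $h\in H$, then $h$ fixes the vertices of $\tau$ by the injectivity of $p$ on $A$, and so $h=1$. Therefore $p(\delta\tilde z)=\delta z_1=0$ gives $\delta\tilde z=0$. Since $H_n(\tilde X,\Z)=0$, the cycle $\tilde z$ is a boundary. Hence so are $z_1$ and $z$.
\end{proof}

\subsection*{Averaging over translates}
Let $V$ be a set of representatives for the $G$-orbits of vertices of $\tilde X$, so that each vertex is uniquely of the form $gv$ with $g\in G$ and $v\in V$. Let $D$ be a set of representatives for the $G$-orbits of $n$-simplices, each chosen to have a vertex in $V$. As $X$ is compact, $D$ is finite, and there is a finite set $E\subset G$ such that all vertices of the simplices in $D$ lie in $EV$. Given $\epsilon>0$, choose $F$ as in (\ref{folner}). None of these choices depends on $H$.

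For $\sigma\in D$, the simplex $g\sigma$ has a vertex in $gV$ and all its vertices in $gEV$. So it can lie in $\partial(FV)$ only if, for some $e\in E$, exactly one of $g$ and $ge$ lies in $F$. For a given $e$ there are $|Fe\,\triangle\,F|$ such elements $g$, and thus
\begin{equation}\label{bdry}
|\partial(FV)|\leq\epsilon|F||D|.
\end{equation}

Let $S$ be a cut in $Y$ of the smallest possible size. We identify the set of $n$-simplices of $Y$ with $(H\backslash G)\times D$, the pair $(Hg,\sigma)$ standing for $p(g\sigma)$. For $x\in H\backslash G$ put
\[ s(x)=|\{(f,\sigma)\in F\times D\mid(xf,\sigma)\in S\}|. \]
Each $f\in F$ permutes $H\backslash G$, so
\begin{equation}\label{count}
\sum_{x\in H\backslash G}s(x)=|F||S|.
\end{equation}

Call $x$ \emph{good} if the cosets $xf$ with $f\in F$ are pairwise distinct, and \emph{bad} otherwise. Let $\beta(H)$ be the proportion of bad cosets. If $x=Hg$ is good, then $p$ is injective on $A=gFV$, and the simplices $(xf,\sigma)=p(gf\sigma)$ are distinct members of $p(N(A))$. Lemma \ref{exchange} and (\ref{bdry}) then give
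\[ s(x)\leq|S\cap p(N(A))|\leq|\partial A|=|\partial(FV)|\leq\epsilon|F||D|. \]
If $x$ is bad we use the trivial bound $s(x)\leq|F||D|$. Substituting in (\ref{count}) we find that $|S|\leq(\epsilon+\beta(H))\,|D|\,[G:H]$, and so by Lemma \ref{tor}
\begin{equation}\label{final}
0\leq\frac{\log T_n(Y)}{[G:H]}\leq(\epsilon+\beta(H))\,|D|\log(n+2).
\end{equation}

Finally take $H=H_i$. Every bad coset is fixed by one of the finitely many non-trivial elements of $FF^{-1}$, so the Farber condition gives $\beta(H_i)\to0$. Letting $i\to\infty$ in (\ref{final}), and then $\epsilon\to0$, proves Theorem \ref{main}. \qed

\end{document}
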